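\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\tf}{t_{\mathbf{f}}}

\begin{document}

\title[Sharp damping with diffuse boundary]
{A short proof of sharp damping for free transport with diffuse boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for free transport with diffuse reflection in a strictly convex
domain of $\R^3$, the exponential moments of the fluctuation decay uniformly in
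space at the optimal rate $t^{-3}$. This contains a theorem of Jin and Kim, and
removes its logarithmic loss and its assumption on slow particles. The proof
rests on one observation: after a small multiple of the conserved mass is
subtracted, the equation for the boundary flux is a contraction in $L^\infty$.
\end{abstract}

\maketitle

\section{Introduction and the main result}

How fast a confined gas forgets its initial state is a basic question of kinetic
theory. When the molecules do not collide, only the wall can bring the gas to
equilibrium. This paper concerns the standard model of that situation, the
\textit{free transport} equation in a bounded domain $\Om\subset\R^3$,
\begin{equation}\label{eq:F}
\p_tF+v\cdot\nabla_xF=0\quad\text{in }\R_+\times\Om\times\R^3,
\qquad F|_{t=0}=F_0 .
\end{equation}
We call $\Om$ \textit{strictly convex} if it is convex, its boundary is $C^1$,
and its outward unit normal $n$ satisfies
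\begin{equation}\label{convex}
n(x)\cdot(x-y)>0\quad\text{for all }x\in\p\Om,\ y\in\bar\Om\setminus\{x\}.
\end{equation}
By Taylor's formula this includes the domains of \cite{JK}, which are of the form
$\{\xi<0\}$ with $\xi$ smooth and $\nabla^2\xi$ positive definite. Let
$\gamma_\pm:=\{(x,v)\in\p\Om\times\R^3:\pm n(x)\cdot v>0\}$. The wall reflects
\textit{diffusely} at unit temperature:
\begin{equation}\label{bc}
F(t,x,v)=M(v)\int_{n(x)\cdot v_1>0}F(t,x,v_1)\{n(x)\cdot v_1\}\dd v_1
\quad\text{for }(x,v)\in\gamma_- .
\end{equation}
Here $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M:=\sqrt{2\pi}\,\mu$, so that
$\int_{n\cdot v>0}M(v)\{n\cdot v\}\dd v=1$. Every multiple of $\mu$ is then a
steady solution. We study the fluctuation around the one with the mass of $F_0$:
\begin{equation}\label{pert}
f:=F-\mathfrak M\mu,\qquad f_0:=F_0-\mathfrak M\mu,\qquad
\mathfrak M:=\frac1{|\Om|}\iint_{\Om\times\R^3}F_0\dd x\dd v .
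\end{equation}

The earliest rates for this problem relied on symmetry. Yu \cite{Yu} treated a
slab by probabilistic methods. Aoki and Golse \cite{AG} reduced the case of
radial data in a ball to a scalar renewal equation, and they showed that slow
particles rule out decay faster than algebraic. Kuo, Liu and Tsai \cite{KLT}
obtained the optimal rate $t^{-d}$ in spherically symmetric domains of dimension
$d$. For domains without symmetry, rates in $L^1$ were proved by Bernou and
Fournier \cite{BF} through a coupling, by Bernou \cite{Bernou} through a
subgeometric Harris theorem, and by Lods and Mokhtar-Kharroubi \cite{LM} through
a Tauberian argument.

The closest result to ours is the main theorem of Jin and Kim \cite{JK}. In a
smooth strictly convex domain they bound the exponential moments of $f$ by
$\langle t\rangle^{-3}(\ln\langle t\rangle)^2$, uniformly in $x$. Besides a
Gaussian bound on $f_0$, they assume
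\begin{equation}\label{extra}
\|\varphi_4(\tf)f_0\|_{L^1_{x,v}}<\infty,\qquad
\varphi_4(\tau):=e^{-4}(e+\tau)^4\big(\ln(e+\tau)\big)^{-1-\delta},
\quad\delta>0,
\end{equation}
where $\tf$ is the forward exit time. Their proof first derives $L^1$ decay from
a Doeblin-type lower bound and four Lyapunov weights. It then passes to
$L^\infty$ by following the stochastic cycles of \cite{Guo} through about $t$
reflections, with a double change of variables and a combinatorial estimate. The
same scheme was later applied to gases under gravity \cite{JK2,JK3}. We know of
no other proof of a pointwise rate in general strictly convex domains.

The proof below uses no $L^1$ decay, no Lyapunov weights and no stochastic
cycles, and it quotes no result from kinetic or renewal theory. A single fixed
point yields the solution, its uniform bound and its decay.

\begin{theorem}\label{theorem}
Let $\Om\subset\R^3$ be bounded and strictly convex. Let $0<\theta'<1/2$ and
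$A:=\|e^{\theta'|v|^2}f_0\|_{L^\infty_{x,v}}<\infty$. Then \eqref{eq:F},
\eqref{bc} has a unique solution $F=\mathfrak M\mu+f$, and $F\ge0$ if $F_0\ge0$.
For all $t\ge0$,
\begin{equation}\label{bound}
\|e^{\theta'|v|^2}f(t)\|_{L^\infty_{x,v}}\le CA,\qquad
\iint_{\Om\times\R^3}f(t,x,v)\dd x\dd v=0 .
\end{equation}
Moreover, for every $\theta\in[0,\theta')$ and all $t\ge0$,
\begin{equation}\label{decay}
\sup_{x\in\bar\Om}\int_{\R^3}e^{\theta|v|^2}|f(t,x,v)|\dd v
\le C_\theta A\langle t\rangle^{-3}.
\end{equation}
The constant $C$ depends only on $\Om,\theta'$, and $C_\theta$ only on
$\Om,\theta',\theta$.
\end{theorem}

\begin{remark}
Theorem \ref{theorem} implies \cite[Theorem 1]{JK}. The logarithm is absent from
\eqref{decay}, and \eqref{extra} is not assumed.
\end{remark}

\begin{remark}
The rate is optimal. Take $\mathfrak M=1$ and $f_0=g(x)\mu(v)$, where $|g|\le1$,
$\int_\Om g=0$, and $g=1$ on a ball $B(x_0,2r)\subset\Om$. For $|x-x_0|<r$ and
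$t|v|<r$ we have $f(t,x,v)=\mu(v)$ by \eqref{mild} below. Hence
$\int|f(t,x,v)|\dd v\ge c\langle t\rangle^{-3}$ on $B(x_0,r)$, with $c>0$.
\end{remark}

\noindent\textbf{Notations.} We write $\langle t\rangle:=e+t$ and
$D:=\operatorname{diam}\Om$. We write $a\lesssim b$ if $a\le Cb$ with $C$
depending only on $\Om$ and $\theta'$. We fix a Borel representative of $f_0$ on
$\bar\Om\times\R^3$ for which $|f_0|\le Ae^{-\theta'|v|^2}$, and $F_0\ge0$ when
this is assumed, hold at every point. For a kernel $a(s,x,y)$ on
$(0,\infty)\times\p\Om\times\p\Om$ we set
\[
(a*u)(t,x):=\int_0^t\int_{\p\Om}a(s,x,y)\,u(t-s,y)\dd S_y\dd s .
\]

\subsection{Reduction to the boundary flux}
As usual, the equation is understood along characteristics.

\begin{definition}\label{def:sol}
For $(x,v)\in\bar\Om\times\R^3$ let
\[
\tb(x,v):=\sup\{s\ge0:x-sv\in\bar\Om\},\qquad \tf(x,v):=\tb(x,-v),
\]
and, if $v\neq0$, let $\xb(x,v):=x-\tb(x,v)v$. Given a function $u$ on
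$[0,\infty)\times\p\Om$, put
\begin{equation}\label{mild}
f_u(t,x,v):=\begin{cases}
f_0(x-tv,v)&\text{if }t\le\tb(x,v),\\
M(v)\,u\big(t-\tb(x,v),\xb(x,v)\big)&\text{if }t>\tb(x,v).
\end{cases}
\end{equation}
A Borel function $f$ is a \emph{solution} with datum $f_0$ if its outgoing flux
\[
j(t,x):=\int_{n(x)\cdot v>0}f(t,x,v)\{n(x)\cdot v\}\dd v
\]
converges absolutely, lies in $L^1((0,T)\times\p\Om)$ for every $T$, and
satisfies $f=f_j$. The same definition applies to $F$ with datum $F_0$.
\end{definition}

The particles that have not yet touched the wall carry the flux and the mass
\[
j_0(t,x):=\int_{n(x)\cdot v>0}\1_{t\le\tb(x,v)}f_0(x-tv,v)\{n(x)\cdot v\}\dd v,
\qquad
m_0(t):=\iint_{\Om\times\R^3}\1_{t\le\tf}\,f_0\dd x\dd v .
\]
The other particles are described by two kernels,
\begin{equation}\label{kernels}
\begin{split}
k(s,x,y)&:=\frac{\{n(x)\cdot(x-y)\}\{n(y)\cdot(y-x)\}}{2\pi s^5}\,
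e^{-\frac{|x-y|^2}{2s^2}},\\
K(s,y)&:=\int_s^\infty\int_{\p\Om}k(\tau,x,y)\dd S_x\dd\tau .
\end{split}
\end{equation}
For a particle emitted at $y$, $k$ is the density of the time and place of its
next arrival, and $K$ is the probability that it is still in flight after time
$s$. We regard $K$ as a kernel independent of $x$, so $K*u$ depends on $t$ only.

\begin{lemma}\label{lem:flux}
Let $u$ be a Borel function that is bounded on $[0,\infty)\times\p\Om$. The
outgoing flux of $f_u$ is $j_0+k*u$. Its mass
$m(t):=\iint_{\Om\times\R^3}f_u(t)\dd x\dd v$ satisfies
\begin{align}
m(t)&=m_0(t)+(K*u)(t),\label{mass1}\\
m(t)&=m(0)+\int_0^t\int_{\p\Om}(u-j_0-k*u)\dd S_x\dd s .\label{mass2}
\end{align}
\end{lemma}

Since $f_0$ has mass zero, we are looking for a function $j$ such that
\begin{equation}\label{system}
j=j_0+k*j\qquad\text{and}\qquad 0=m_0+K*j .
\end{equation}
Renewal equations for the flux, like the first one here, are also the starting
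point of \cite{AG,KLT,Yu}.

\subsection{A contraction from the conservation of mass}
The kernel $k$ has integral exactly one, so the first equation in \eqref{system}
just fails to be a contraction. We subtract $\e$ times the second equation:
\begin{equation}\label{modified}
j=j_0-\e m_0+h*j,\qquad h(s,x,y):=k(s,x,y)-\e K(s,y).
\end{equation}

\begin{lemma}\label{lem:contract}
There are $\e\in(0,1]$ and $q\in(0,1)$, depending only on $\Om$, such that for
all $x\in\p\Om$ and $\tau>0$,
\begin{equation}\label{contract}
\int_0^\infty\int_{\p\Om}|h(s,x,y)|\dd S_y\dd s\le q,\qquad
\int_\tau^\infty\int_{\p\Om}|h(s,x,y)|\dd S_y\dd s\lesssim\tau^{-3}.
\end{equation}
\end{lemma}

Subtracting a conservation law from a renewal condition is a known device for
age-structured populations; see Gwiazda and Perthame \cite{GP} and
\cite[Chapter 3]{Perthame}. It is a relative of Doeblin's argument
\cite{Gabriel}. In the scalar case it multiplies the symbol $1-\hat k(z)$ by
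$1+\e/z$, a factor familiar from Banach algebra proofs of the renewal theorem.
In its basic form the device requires the pointwise inequality $k\ge\e K$, and
it then gives exponential decay. Here that inequality fails for every $\e>0$,
because $k$ decays like $s^{-5}$ and $K$ only like $s^{-4}$. The point of Lemma
\ref{lem:contract} is that the inequality is not needed. The subtraction lowers
the integral of the kernel by an amount of order $\e$, while the negative part
it creates has integral $o(\e)$, simply because $k>0$ almost everywhere.

\subsection{Decay of the flux}
In \eqref{modified} both the source and the tail of the kernel are $O(t^{-3})$,
and a contraction passes this rate on to its fixed point.

\begin{proposition}\label{prop:flux}
Under the assumptions of Theorem \ref{theorem}, the system \eqref{system} has a
Borel solution $j$ with $|j(t,x)|\lesssim A\langle t\rangle^{-3}$ for all $t\ge0$
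and $x\in\p\Om$.
\end{proposition}

Section 2 contains the elementary facts about characteristics, including Lemma
\ref{lem:flux}. Lemma \ref{lem:contract} and Proposition \ref{prop:flux} are
proved in Section 3, and Theorem \ref{theorem} is read off from \eqref{mild} in
Section 4.

\section{Preliminaries}

We need two standard changes of variables (see, e.g., \cite{CKL}), and we include
their proofs.

\begin{lemma}\label{lem:cov}
Let $g$ be a Borel function, either nonnegative or such that one of the
integrals involved converges absolutely. For $x\in\p\Om$,
\begin{equation}\label{cov1}
\int_{n(x)\cdot v>0}g(\tb,\xb)M(v)\{n(x)\cdot v\}\dd v
=\int_0^\infty\int_{\p\Om}g(s,y)k(s,x,y)\dd S_y\dd s .
\end{equation}
Also,
\begin{equation}\label{cov2}
\begin{split}
\iint_{\Om\times\R^3}g\dd x\dd v
&=\int_{\gamma_-}\int_0^{\tf(y,v)}g(y+sv,v)\,|n(y)\cdot v|\dd s\dd S_y\dd v\\
&=\int_{\gamma_+}\int_0^{\tb(x,v)}g(x-sv,v)\,|n(x)\cdot v|\dd s\dd S_x\dd v .
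\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{convex}, the map $(s,y)\mapsto v=(x-y)/s$ is a bijection from
$(0,\infty)\times(\p\Om\setminus\{x\})$ onto $\{n(x)\cdot v>0\}$, with inverse
$v\mapsto(\tb,\xb)$. Its derivative in $s$ is $(y-x)/s^2$. Its derivatives along
orthonormal tangent vectors $e_1,e_2$ at $y$ are $-e_1/s$ and $-e_2/s$. So
$\mathrm{d}v=s^{-4}\{n(y)\cdot(y-x)\}\dd S_y\dd s$, which gives \eqref{cov1}.

For fixed $v\ne0$, the map $(s,y)\mapsto y+sv$ is a bijection from
$\{n(y)\cdot v<0,\ 0<s<\tf(y,v)\}$ onto $\Om$, with Jacobian $|n(y)\cdot v|$.
This gives the first line of \eqref{cov2}. The same map with $-v$ in place of $v$
gives the second.
\end{proof}

The kernel $k$ is continuous, symmetric in $(x,y)$, at most $D^2s^{-5}$, and
positive for $x\neq y$ by \eqref{convex}. Taking $g=1$ in \eqref{cov1}, we obtain
\begin{equation}\label{kK}
\int_0^\infty\int_{\p\Om}k(s,x,y)\dd S_y\dd s=1,\qquad\text{and hence}\qquad
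0<K(s,y)\lesssim\langle s\rangle^{-4}.
\end{equation}
By symmetry, $\int_0^s\int_{\p\Om}k(\tau,x,y)\dd S_x\dd\tau=1-K(s,y)$. Fubini's
theorem then shows that, for $u\in L^1((0,t)\times\p\Om)$,
\begin{equation}\label{balance}
\int_0^t\int_{\p\Om}(u-k*u)\dd S_x\dd s=(K*u)(t).
\end{equation}
Finally, either of $t\le\tb$ and $t\le\tf$ forces $t|v|\le D$. Therefore
\begin{equation}\label{source}
|j_0(t,x)|+|m_0(t)|\lesssim A\int_{t|v|\le D}(1+|v|)e^{-\theta'|v|^2}\dd v
\lesssim A\langle t\rangle^{-3}.
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:flux}}]
In the outgoing flux of $f_u$, the velocities with $t\le\tb$ contribute $j_0$,
and the others contribute $k*u$ by \eqref{cov1}.

In the mass, the region $t\le\tb$ contributes $m_0(t)$, by the translation
$x\mapsto x-tv$. In the region $t>\tb$ we use the first line of \eqref{cov2}.
Since $(\tb,\xb)(y+sv,v)=(s,y)$, this region contributes
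\[
\int_0^t\int_{\p\Om}u(t-s,y)
\Big(\int_{n(y)\cdot v<0}\1_{s<\tf(y,v)}M(v)|n(y)\cdot v|\dd v\Big)\dd S_y\dd s .
\]
The inner integral equals $K(s,y)$, by $v\mapsto-v$, \eqref{cov1} and the
symmetry of $k$. This proves \eqref{mass1}.

In the second line of \eqref{cov2} we have $\tf(x-sv,v)=s$. Thus
\[
m(0)-m_0(t)=\iint_{\Om\times\R^3}\1_{\tf<t}\,f_0\dd x\dd v
=\int_0^t\int_{\p\Om}j_0\dd S_x\dd s .
\]
Inserting this and \eqref{balance} into \eqref{mass1} gives \eqref{mass2}.
\end{proof}

The next lemma will give both uniqueness and positivity.

\begin{lemma}\label{lem:compare}
Let $u\ge0$ be Borel and integrable on $(0,T)\times\p\Om$ for every $T$. If
$u\le k*u$, then $u\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{balance}, $(K*u)(t)\le0$ for every $t$. As $K>0$, we get $u=0$ almost
everywhere. Then $0\le u\le k*u=0$ everywhere.
\end{proof}

\section{$L^\infty$-Estimates of the Flux}

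\begin{proof}[\textbf{Proof of Lemma \ref{lem:contract}}]
Set
\[
\kappa:=\int_0^\infty\int_{\p\Om}K(s,y)\dd S_y\dd s,\qquad
r_\e(x):=\int_0^\infty\int_{\p\Om}
\Big(K(s,y)-\frac{k(s,x,y)}{\e}\Big)_+\dd S_y\dd s .
\]
By \eqref{kK}, $0<\kappa<\infty$. The identity $|a-b|=a-b+2(b-a)_+$ gives
\begin{equation}\label{key}
\int_0^\infty\int_{\p\Om}|k-\e K|\dd S_y\dd s=1-\e\kappa+2\e\,r_\e(x).
\end{equation}
The integrand of $r_\e$ lies between $0$ and $K$, and it is continuous in $x$.
For $y\ne x$ it decreases to $0$ as $\e\downarrow0$, because $k(s,x,y)>0$. By
dominated convergence, the functions $r_\e$ are continuous on the compact set
$\p\Om$ and decrease pointwise to $0$. By Dini's theorem the convergence is
uniform. Fix $0<\e\le\min\{1,1/\kappa\}$ such that $r_\e\le\kappa/4$ on $\p\Om$.
Then \eqref{key} gives the first bound in \eqref{contract} with
$q:=1-\e\kappa/2$.

The second bound holds because $|h|\le k+K$ and, by \eqref{kK},
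\[
\int_\tau^\infty\int_{\p\Om}(k+K)\dd S_y\dd s
=K(\tau,x)+\int_\tau^\infty\int_{\p\Om}K\dd S_y\dd s\lesssim\tau^{-3}.
\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:flux}}]
\textbf{Step 1.} We solve \eqref{modified}. Consider the Banach space of bounded
Borel functions on $[0,\infty)\times\p\Om$ with the supremum norm. By
\eqref{source} and \eqref{contract}, the map $u\mapsto j_0-\e m_0+h*u$ is a
contraction of this space with constant $q$. Its fixed point $j$ satisfies
\begin{equation}\label{jbound}
\|j\|_\infty\le(1-q)^{-1}\|j_0-\e m_0\|_\infty\lesssim A .
\end{equation}

\smallskip
\textbf{Step 2.} We check that $j$ solves \eqref{system}. By \eqref{mass1}, the
mass of $f_j$ is the bounded function $m=m_0+K*j$. So \eqref{modified} reads
\[
j-j_0-k*j=-\e m .
\]
Since $m(0)=0$ by \eqref{pert}, the identity \eqref{mass2} becomes
$m(t)=-\e|\p\Om|\int_0^tm(s)\dd s$. Gronwall's inequality gives $m\equiv0$, and
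both equations in \eqref{system} follow.

\smallskip
\textbf{Step 3.} We prove the decay. Fix $\lambda\in(0,1)$ with
$q\lambda^{-3}<1$. For $T>0$ let
\[
B_T:=\sup\{t^3|j(t,x)|:0\le t\le T,\ x\in\p\Om\},
\]
which is finite by \eqref{jbound}. For $0<t\le T$, split the integral $h*j$ in
\eqref{modified} at $s=(1-\lambda)t$. For $s\le(1-\lambda)t$ we have
$|j(t-s,y)|\le(\lambda t)^{-3}B_T$, and we use the first bound in
\eqref{contract}. For $s>(1-\lambda)t$ we use \eqref{jbound} and the second bound
in \eqref{contract}. Together with \eqref{source}, this gives
\[
t^3|j(t,x)|\le CA+q\lambda^{-3}B_T+C(1-\lambda)^{-3}A .
\]
Taking the supremum and absorbing the middle term, we get $B_T\lesssim A$
uniformly in $T$. Combined with \eqref{jbound}, this proves
$|j(t,x)|\lesssim A\langle t\rangle^{-3}$.
\end{proof}

\section{Pointwise Estimates of Moments}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem}}]
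\textbf{Step 1.} Take $j$ from Proposition \ref{prop:flux} and set $f:=f_j$. By
Lemma \ref{lem:flux} and \eqref{system}, $f$ has outgoing flux $j$ and mass zero
at all times. Hence $f$ is a solution with datum $f_0$, and
$F=\mathfrak M\mu+f$ is a solution with datum $F_0$.

By \eqref{cov1}, the flux $\tilde\jmath$ of any solution with datum $f_0$
satisfies $\tilde\jmath=j_0+k*\tilde\jmath$. Lemma \ref{lem:compare}, applied to
$u=|j-\tilde\jmath|$, gives uniqueness. If the equation is imposed only almost
everywhere, in the interior and on $\gamma_+$, the same argument gives
uniqueness up to null sets.

If $F_0\ge0$, the flux $J$ of $F$ satisfies $J\ge k*J$, again by \eqref{cov1}. So
$u=\max\{-J,0\}$ satisfies $u\le k*u$, and Lemma \ref{lem:compare} gives $J\ge0$.
The formula \eqref{mild} for $F$ then shows that $F\ge0$.

\smallskip
\textbf{Step 2.} Since $M(v)\le e^{-\theta'|v|^2}$, the formula \eqref{mild} and
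the bound $|j|\lesssim A$ give $|f|\lesssim Ae^{-\theta'|v|^2}$ at every point.
This completes the proof of \eqref{bound}.

If $t|v|>2D$, then $\tb(x,v)<t/2$, and Proposition \ref{prop:flux} gives
\[
|f(t,x,v)|=M(v)\,|j(t-\tb,\xb)|\lesssim A\langle t\rangle^{-3}\mu(v).
\]
Therefore, for all $x\in\bar\Om$ and $0\le\theta<\theta'$,
\[
\int_{\R^3}e^{\theta|v|^2}|f(t,x,v)|\dd v
\lesssim A\langle t\rangle^{-3}\int_{\R^3}e^{\theta|v|^2}\mu(v)\dd v
+A\int_{t|v|\le2D}e^{-(\theta'-\theta)|v|^2}\dd v
\le C_\theta A\langle t\rangle^{-3}.
\]
This is \eqref{decay}.
\end{proof}

\end{document}
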